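# Derivatives of arbitrary order for containers: linear exponentials and exact chain and fixpoint rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joram and Veltri proved in univalent foundations that $-\otimes\mathrm{Id}$ has a right adjoint $\partial$ on containers and linear morphisms. Their chain rule and least-fixpoint rule are in general only embeddings. We prove constructively that $-\otimes H$ has a right adjoint if and only if the container $H$ merely has a shape. In particular there is a derivative $\partial^A$ of order $A$ for every type $A$, as they conjectured. For these derivatives we prove a chain rule, and rules for both least and greatest fixpoints, that are equivalences for all containers. We also show that no redefinition of $\partial$ can rescue the first-order chain rule. Finally, we answer their question about the first-order fixpoint rule: it can fail, and for sets it is a constructive taboo.

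## 1. Introduction

### 1.1 Setting

We work in homotopy type theory [HoTT] with univalent universes $\mathcal U:\mathcal U'$, W-types and propositional truncation. We assume no choice, resizing or excluded middle. A type is *small* if it is equivalent to a type in $\mathcal U$. By univalence smallness is a proposition, and we identify a small type with its copy in $\mathcal U$.

A *container* $S\triangleleft P$ consists of shapes $S:\mathcal U$ and positions $P:S\to\mathcal U$. It is *discrete* if every $P_s$ has decidable equality. It is *$(n,m)$-truncated* if $S$ is an $n$-type and every $P_s$ is an $m$-type. The *linear morphisms* are

$$(S\triangleleft P)\multimap(T\triangleleft Q)\;:=\;\sum_{f:S\to T}\prod_{s:S}(Q_{fs}\simeq P_s).$$

Such a morphism is an *equivalence*, or an *embedding*, if $f$ is one.

Put $\mathsf y(A):=1\triangleleft A$ and $\mathrm{Id}:=\mathsf y(1)$. For a family $G_i=T_i\triangleleft Q_i$, define

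$$\bigoplus_i G_i:=\Big((i,t):\sum_iT_i\Big)\triangleleft Q_i(t),\qquad 
\bigotimes_i G_i:=\Big(f:\prod_iT_i\Big)\triangleleft\sum_iQ_i(fi).$$

The binary cases are $\oplus$ and $\otimes$. Substitution into $F=S\triangleleft P$ is $F[G]:=\bigoplus_{s:S}\bigotimes_{p:P_s}G$.

A point $p:P$ is *isolated* if $p=q$ is decidable for every $q$. Each type $p=q$ is then a proposition [Pal]. Writing $P^\circ$ for the type of isolated points, the derivative of [JV] is

$$\partial(S\triangleleft P):=\Big((s,p):\sum_sP_s^\circ\Big)\triangleleft\sum_{q:P_s}(p\ne q).$$

A *linear exponential* $[H,G]$ is a container with a morphism $\varepsilon:[H,G]\otimes H\multimap G$ such that

$$(F\multimap[H,G])\longrightarrow(F\otimes H\multimap G),\qquad f\mapsto\varepsilon\circ(f\otimes H)\tag{1}$$

is an equivalence for every $F$. We say that $-\otimes H$ *has a right adjoint* if $[H,G]$ exists for all $G$. The usual argument with universal arrows then supplies the functor, the unit, the naturality squares and the triangle identities. These make up a wild adjunction in the sense of [JV].

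### 1.2 Previous results

Abbott, Altenkirch, Ghani and McBride [AAGM03, AAGM05] introduced linear exponentials. For discrete containers they proved $\partial G=[\mathrm{Id},G]$, the chain rule, and rules for least and greatest fixpoints. Gylterud [Gyl] treated groupoids of shapes. Walker [Wal] constructed the derivative in locally cartesian closed categories under a decidability hypothesis.

The strongest results I know for arbitrary containers are those of Joram and Veltri [JV]:

1. There is an adjunction $-\otimes\mathrm{Id}\dashv\partial$. On set-truncated containers there is also $-\otimes\mathsf y(n)\dashv\partial^n$ for finite $n$.
2. There is an embedding $\mathrm{chain}_{F,G}:(\partial F)[G]\otimes\partial G\multimap\partial(F[G])$. It is invertible for all $F,G$ if and only if all types are discrete.
3. For a two-parameter container $F$ there is an embedding $\mu\text{-rule}_F:\mu F'\multimap\partial(\mu F)$, where
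$$F'[Y]\simeq(\partial_0F)[\mu F]\oplus\big((\partial_1F)[\mu F]\otimes Y\big).$$
It is invertible if and only if $\mathrm{chain}_{F,\mu F}$ is.

In [JV, §6] they conjecture that $[\mathsf y(A),G]$ exists for every type $A$, and suggest using complements of decidable embeddings. They also ask whether the $\mu$-rule can fail, and they leave greatest fixpoints open.

### 1.3 New results

A map is a *decidable embedding* if each of its fibres is contractible or empty. Write $\mathrm{Emb}(A,P)$ for the type of decidable embeddings $e:A\to P$, and put $P\setminus e:=\sum_{p}\neg\,\mathrm{fib}_e(p)$. Following the suggestion in [JV], define

$$\partial^A(S\triangleleft P):=\Big((s,e):\sum_s\mathrm{Emb}(A,P_s)\Big)\triangleleft(P_s\setminus e).$$

Then $\partial^0G\simeq G$ and $\partial^1G\simeq\partial G$.

**Theorem A (linear exponentials).** *Let $H=K\triangleleft R$ be any container.*

1. *The functor $-\otimes H$ has a right adjoint if and only if $\|K\|$ holds.*
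2. *For $n\ge m\ge0$, the same statement holds within the $(n,m)$-truncated containers, with the same right adjoint.*
3. *For all types $A,B$ we have $[\mathsf y(A),G]\simeq\partial^AG$ and $\partial^B\partial^AG\simeq\partial^{B+A}G$.*

The adjunction theorem of [JV] is the case $H=\mathrm{Id}$. Their conjecture is the case $K=1$.

**Theorem B (exact chain rule).** *For all containers $F=S\triangleleft P$ and $G$, and every type $A$,*

$$\partial^A(F[G])\;\simeq\;\bigoplus_{s:S}\ \bigoplus_{g:A\to P_s}\ \bigotimes_{p:P_s}\partial^{\,\mathrm{fib}_g(p)}G.\tag{2}$$

*In particular,*

$$\partial(F[G])\;\simeq\;\bigoplus_{s:S}\ \bigoplus_{p_0:P_s}\ \bigotimes_{p:P_s}\partial^{\,(p_0=p)}G.\tag{3}$$

*The image of $\mathrm{chain}_{F,G}$ consists exactly of the summands of (3) in which $p_0$ is isolated.*

Thus the terms missing from the chain rule of [JV] are derivatives whose orders are path types. We also deduce that Faà di Bruno's formula in partition form holds for all containers and all orders if and only if excluded middle holds (Corollary 5).

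For the next theorem, let $F=(S\triangleleft L,B)$ be a two-parameter container with data positions $L_s$ and recursive positions $B_s$. Its fixpoints $\mu F$ and $\nu F$ solve $Z\simeq\bigoplus_s\mathsf y(L_s)\otimes\bigotimes_{b:B_s}Z$. Its *derived system* $\dot F$ has one unknown for each sequence of types $\mathbf A=(A_0,A_1,\dots)$:

$$Z_{\mathbf A}\simeq\bigoplus_{s:S}\ \bigoplus_{e:\mathrm{Emb}(A_0,L_s)}\ \bigoplus_{g:\prod_n(A_{n+1}\to B_s)}\mathsf y(L_s\setminus e)\otimes\bigotimes_{b:B_s}Z_{g|b}.\tag{4}$$

Here $g|b$ is the sequence $(\mathrm{fib}_{g_n}(b))_n$. The type $A_n$ labels the holes at depth $n$. Least and greatest solutions of such systems are defined in §5.

**Theorem C (exact fixpoint rules).** *For every $F$, the system (4) has a least solution $\mu\dot F$ and a greatest solution $\nu\dot F$. For every type $A$,*

$$\partial^A(\mu F)\simeq\bigoplus_{d:A\to\mathbb N}(\mu\dot F)_{\mathrm{fib}_d},\qquad
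\partial^A(\nu F)\simeq\bigoplus_{d:A\to\mathbb N}(\nu\dot F)_{\mathrm{fib}_d}.$$

**Theorem D (failure of the first-order rules).**

1. *The map $\mu\text{-rule}_F$ is invertible for all $F$ if and only if all types are discrete. It is invertible for all set-truncated $F$ if and only if all sets are discrete.*

*Suppose also that $\mathcal U$ contains the circle.*

2. *There is an $F$ for which no linear morphism $\partial(\mu F)\multimap\mu F'$ exists.*
3. *No operation $D$ on containers has all three of the following properties:*
   - *every morphism $F\multimap G$ induces a morphism $DF\multimap DG$;*
   - *$DG\simeq\partial G$ for discrete $G$;*
   - *for all $F,G$ there is a morphism $D(F[G])\multimap(DF)[G]\otimes DG$.*

**Sources of the methods.** The formula for $[H,G]$ in §3.1 is Day's formula for the internal hom of a convolution product [Day]. The issue here is when it defines a small container. For finite sets, higher derivatives and their product and chain rules belong to Joyal's theory of species [Joy]. The necessity proof in Theorem A adapts Coquand's version [Coq] of the Reynolds–Hurkens paradox. Spiwack [Spi] gives modal versions of that paradox.

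## 2. Decidable embeddings

**Lemma 1.** *For $A,P:\mathcal U$ there is an equivalence*

$$\sum_{X:\mathcal U}(P\simeq X+A)\;\simeq\;\mathrm{Emb}(A,P),$$

*under which $X$ corresponds to $P\setminus e$.*

*Proof.* After inverting the equivalence, an element of the left side consists of $e:A\to P$, a type $X$, and $i:X\to P$ such that $[i,e]:X+A\to P$ is an equivalence. By univalence, pairs $(X,i)$ correspond to families $C:P\to\mathcal U$, with $X\simeq\sum_pC_p$ [HoTT, Thm 4.8.3]. The fibre of $[i,e]$ over $p$ is $C_p+\mathrm{fib}_e(p)$. So the left side is equivalent to

$$\sum_{e:A\to P}\ \prod_{p:P}\ \sum_{C:\mathcal U}\mathrm{isContr}\big(C+\mathrm{fib}_e(p)\big).$$

A sum $C+Y$ is contractible exactly when one summand is contractible and the other is empty. The type of empty types and the type of contractible types are both contractible. Hence $\sum_C\mathrm{isContr}(C+Y)$ is a proposition, and it holds exactly when $Y$ is contractible or empty. In that case $C\simeq\neg Y$. ∎

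**Lemma 2.** *For $A,P:\mathcal U$ and $Q:P\to\mathcal U$,*

$$\mathrm{Emb}\Big(A,\sum_pQ_p\Big)\simeq\sum_{g:A\to P}\ \prod_{p:P}\mathrm{Emb}(\mathrm{fib}_g(p),Q_p).$$

*If $e$ corresponds to $(g,(e_p)_p)$, then $g=\mathrm{fst}\circ e$ and*

$$\Big(\sum_pQ_p\Big)\setminus e\simeq\sum_p(Q_p\setminus e_p).$$

*Proof.* A map $e:A\to\sum_pQ_p$ is a pair of $g:A\to P$ and $h:\prod_aQ_{ga}$. By path induction, $h$ is equivalently a family of maps $e_p:\mathrm{fib}_g(p)\to Q_p$, with $h(a)=e_{ga}(a,\mathrm{refl})$.

The map $e$ is then the equivalence $A\simeq\sum_p\mathrm{fib}_g(p)$ followed by the total map of $(e_p)_p$. Therefore $\mathrm{fib}_e(p,q)\simeq\mathrm{fib}_{e_p}(q)$ [HoTT, Thm 4.7.6]. Both claims follow, because decidable embeddings and their complements are defined in terms of fibres. ∎

Note that Lemma 2 places no condition on $g$. This is why the rules below need no hypotheses.

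## 3. Proof of Theorem A

### 3.1 Existence

For $G=T\triangleleft Q$ and $X:\mathcal U$, put $G\langle X\rangle:=\sum_{t:T}(Q_t\simeq X)$. Distributing $\Pi$ over $\Sigma$ gives

$$\big((S\triangleleft P)\multimap G\big)\simeq\prod_{s:S}G\langle P_s\rangle.\tag{5}$$

By univalence, $G$ is equivalent to $\big(\sum_XG\langle X\rangle\big)\triangleleft\mathrm{fst}$. So the family $G\langle-\rangle$ determines $G$.

Assume $\|K\|$, and define

$$\mathcal E(X):=\prod_{k:K}G\langle X+R_k\rangle,\qquad E:=\sum_{X:\mathcal U}\mathcal E(X).$$

*The type $E$ is small.* Since smallness is a proposition, we may assume given some $k_0:K$. Evaluation at $k_0$ and Lemma 1 give a map

$$E\longrightarrow\sum_{X}G\langle X+R_{k_0}\rangle\simeq\sum_{t:T}\mathrm{Emb}(R_{k_0},Q_t).\tag{6}$$

Its codomain is small. Its fibres are fibres of the maps $\mathcal E(X)\to G\langle X+R_{k_0}\rangle$ between small types, so they are small too. Hence $E$ is small.

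*The universal property.* Put $[H,G]:=E\triangleleft\mathrm{fst}$. Using (5), define $\varepsilon$ by assigning $\alpha(k):G\langle X+R_k\rangle$ to the shape $((X,\alpha),k)$.

For $Y:\mathcal U$, define $\theta_Y:[H,G]\langle Y\rangle\to\mathcal E(Y)$ by

$$\theta_Y\big((X,\alpha),u\big)(k):=\big(t_k,(u+\mathrm{id})\circ v_k\big),\qquad\text{where }\alpha(k)=(t_k,v_k).$$

The type $\sum_X(X\simeq Y)$ is contractible, so $\alpha\mapsto((Y,\alpha),\mathrm{id})$ is an equivalence $\mathcal E(Y)\to[H,G]\langle Y\rangle$. Its composite with $\theta_Y$ is homotopic to the identity. Thus $\theta_Y$ is an equivalence.

For $F=S\triangleleft P$, (5) identifies the map (1) with

$$\prod_s\theta_{P_s}:\prod_s[H,G]\langle P_s\rangle\to\prod_s\mathcal E(P_s).$$

Hence (1) is an equivalence.

*Part 3.* For $H=\mathsf y(A)$, Lemma 1 identifies $[H,G]$ with $\partial^AG$. The equivalence $\theta$ then reads $(\partial^AG)\langle X\rangle\simeq G\langle X+A\rangle$. So $\partial^B\partial^AG$ and $\partial^{B+A}G$ are both determined by the family $X\mapsto G\langle X+B+A\rangle$, and they are equivalent.

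*Truncation.* Let $G$ be $(n,m)$-truncated, with $n\ge m\ge0$. We claim that $[H,G]$ is too. This is a proposition, so we may again use $k_0$.

The type $Q_t\simeq Y$ embeds in the $m$-type $Y\to Q_t$. Hence every $G\langle Y\rangle$ and every $\mathcal E(X)$ is an $n$-type. The codomain and the fibres of (6) are therefore $n$-types, and so is $E$. For $(X,\alpha):E$, the element $\alpha(k_0)$ embeds $X$ in some $Q_t$, so $X$ is an $m$-type.

The $(n,m)$-truncated containers are closed under $\otimes$, so the adjunction restricts to them.

### 3.2 Necessity

If $K$ is empty, then $[H,G]$ would be a terminal object, which is impossible for size reasons. Constructively this observation gives only $\neg\neg K$. To obtain $\|K\|$ we need a relative form of the size argument.

Fix a proposition $\varphi:\mathcal U$. Call a small type $X$ *good* if it is a set and $\varphi\to\mathrm{isContr}(X)$. A product of good types over any small type is good.

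**Lemma 3.** *Let $J:\mathcal U$ and $D:J\to\mathcal U$. Suppose that a function assigns to each good $X$ an element $c(X):J$ and an equivalence $D_{c(X)}\simeq X$. Then $\varphi$ holds.*

*Proof.* Passing to a subtype of $J$, we may assume that every $D_j$ is good.

*Step 1: a small type of truth values.* Let $\Omega$ be the set of propositions $\psi:\mathcal U$ such that $\varphi\to\psi$. Every such $\psi$ is good. Define $r:J\to\Omega$ by $r(j):=\|D_j\|$. Then $r(c\psi)=\psi$. Contracting singletons, and using that $\Omega$ is a set, we get

$$\sum_j\big(c(rj)=j\big)\simeq\sum_{j,\psi}(rj=\psi)\times(c\psi=j)\simeq\sum_\psi\big(r(c\psi)=\psi\big)\simeq\Omega.$$

So $\Omega$ is small. (This is a simple case of the closure of small types under retracts [dJE].) If $\varphi$ holds then $\Omega$ is contractible, so $\Omega$ is good.

*Step 2: a weakly initial algebra.* Put $\Phi X:=(X\to\Omega)\to\Omega$, with functorial action $(\Phi f)(\xi)(p):=\xi(p\circ f)$. Define

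$$V:=\prod_{j:J}\big((\Phi D_j\to D_j)\to D_j\big).$$

Both $V$ and $\Phi V$ are good. Let $\mathrm{ev}_{j,a}:V\to D_j$ be evaluation, and define $\iota:\Phi V\to V$ by

$$\iota(\xi)(j)(a):=a\big((\Phi\,\mathrm{ev}_{j,a})(\xi)\big).$$

Then $\mathrm{ev}_{j,a}$ is a morphism of $\Phi$-algebras $(V,\iota)\to(D_j,a)$. Every good type is equivalent to some $D_j$, so $(V,\iota)$ maps to every algebra with a good carrier.

In particular there is an algebra morphism $m:(V,\iota)\to(\Phi V,\Phi\iota)$. With $\delta:=\iota\circ m$, this says $m\circ\iota=\Phi\delta$. Hence

$$m(\iota\xi)(p)=\xi(p\circ\delta),\qquad m(\delta x)(p)=m(x)(p\circ\delta).\tag{7}$$

*Step 3: Coquand's diagonal argument, with $\varphi$ in place of falsity.* Write ${\sim}\psi$ for $\psi\to\varphi$. For $x:V$ and $p:V\to\Omega$, put

$$p_0(x):=\prod_{p}\big(p(\delta x)\to{\sim}m(x)(p)\big),\qquad 
\xi_0(p):=\prod_{x}\big(p(x)\to{\sim}m(x)(p)\big).$$

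These are small propositions implied by $\varphi$. So $p_0:V\to\Omega$ and $\xi_0:\Phi V$. Let $x_0:=\iota(\xi_0)$. We prove five statements.

- **(a)** $p_0(x)\to p_0(\delta x)$. Given $p$, apply $p_0(x)$ to $p\circ\delta$ and use (7).
- **(b)** $\xi_0(p)\to\xi_0(p\circ\delta)$. Given $x$, apply $\xi_0(p)$ to $\delta x$ and use (7).
- **(c)** $p(x_0)\to{\sim}\xi_0(p)$. Assume $p(x_0)$ and $\xi_0(p)$. By (b) and (7) we have $m(x_0)(p)$. Applying $\xi_0(p)$ to $x_0$ gives $\varphi$.
- **(d)** $\xi_0(p_0)$. Assume $p_0(x)$. By (a) we have $p_0(\delta x)$. Applying $p_0(x)$ to $p_0$ gives ${\sim}m(x)(p_0)$.
- **(e)** $p_0(x_0)$. Given $p$, apply (c) to $p\circ\delta$ and use (7).

Now (c) for $p=p_0$, together with (e) and (d), gives $\varphi$. ∎

To finish, suppose that $J\triangleleft D:=[H,\mathrm{Id}\otimes H]$ exists, and take $\varphi:=\|K\|$. Let $X$ be good. Each $k:K$ proves that $X$ is contractible, and so gives an equivalence $1+R_k\simeq X+R_k$. With the identity on shapes, these form a morphism

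$$\mathsf y(X)\otimes H\multimap\mathrm{Id}\otimes H.$$

Its transpose $\mathsf y(X)\multimap J\triangleleft D$ consists of an element $c(X):J$ and an equivalence $D_{c(X)}\simeq X$. Lemma 3 now gives $\|K\|$.

The test objects $\mathsf y(X)$ are set-truncated, so this argument also applies within the $(n,m)$-truncated containers. This proves Theorem A. ∎

## 4. The chain rule

**Proposition 4 (Leibniz rule for arbitrary products).** *For all $A,P:\mathcal U$ and every family of containers $(G_p)_{p:P}$,*

$$\partial^A\bigotimes_{p:P}G_p\simeq\bigoplus_{g:A\to P}\ \bigotimes_{p:P}\partial^{\,\mathrm{fib}_g(p)}G_p.$$

*Proof.* Write $G_p=T_p\triangleleft Q_p$. By Lemma 2 and the distributivity of $\Pi$ over $\Sigma$, the shapes of the left side are

$$\begin{aligned}
\sum_{f:\prod_pT_p}\mathrm{Emb}\Big(A,\sum_pQ_p(fp)\Big)
&\simeq\sum_{g:A\to P}\ \sum_{f:\prod_pT_p}\ \prod_p\mathrm{Emb}\big(\mathrm{fib}_g(p),Q_p(fp)\big)\\
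&\simeq\sum_{g:A\to P}\ \prod_p\ \sum_{t:T_p}\mathrm{Emb}\big(\mathrm{fib}_g(p),Q_p(t)\big).
\end{aligned}$$

These are the shapes of the right side. Over corresponding shapes, the positions are $\big(\sum_pQ_p(fp)\big)\setminus e$ and $\sum_p\big(Q_p(fp)\setminus e_p\big)$. They are equivalent by Lemma 2. ∎

**Proof of Theorem B.** The operation $\partial^A$ commutes with $\bigoplus$, by associativity of $\Sigma$. Applying Proposition 4 to each summand of $F[G]=\bigoplus_s\bigotimes_{p:P_s}G$ gives (2).

For $A=1$, a map $g$ is a point $p_0$, and $\mathrm{fib}_g(p)\simeq(p_0=p)$. This gives (3).

A shape of $\partial(F[G])$ is a triple $(s,f,(p_0,q_0))$ in which the pair $(p_0,q_0)$ is isolated. The equivalence (3) sends it to the summand $(s,p_0)$. By its construction in [JV, §4], $\mathrm{chain}_{F,G}$ has as image the triples in which both $p_0$ and $q_0$ are isolated. If $p_0$ is isolated, then $q\mapsto(p_0,q)$ is an embedding, so $q_0$ is isolated because the pair is. The image is therefore as stated. ∎

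Formula (2) can be regrouped in terms of derivatives of $F$. Consider

$$\bigoplus_{C:\mathcal U}\ \bigoplus_{\pi:A\twoheadrightarrow C}\ (\partial^CF)[G]\otimes\bigotimes_{c:C}\partial^{\,\mathrm{fib}_\pi(c)}G,\tag{8}$$

where $\pi$ ranges over surjections. The pairs $(C,\pi)$ play the role of partitions of $A$.

**Corollary 5 (Faà di Bruno).** *The container (8) is small and embeds canonically in $\partial^A(F[G])$. This embedding is an equivalence for all $A,F,G$ if and only if excluded middle holds for propositions in $\mathcal U$.*

*Proof.* Expanding $(\partial^CF)[G]$ writes (8) as a sum, over $s$, $C$, $\pi$ and $e:\mathrm{Emb}(C,P_s)$, of the containers

$$\bigotimes_{p:P_s\setminus e}G\ \otimes\ \bigotimes_{c:C}\partial^{\,\mathrm{fib}_\pi(c)}G.\tag{9}$$

Image factorizations are unique [HoTT, §7.6]. So $(C,\pi,e)\mapsto g:=e\circ\pi$ identifies these triples with the maps $g:A\to P_s$ for which every $\|\mathrm{fib}_g(p)\|$ is decidable.

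For such a $g$ we have $P_s\simeq(P_s\setminus e)+C$. The fibres of $g$ over the first summand are empty, and $\mathrm{fib}_g(ec)\simeq\mathrm{fib}_\pi(c)$. Since $\partial^0G\simeq G$, the container (9) is the summand $(s,g)$ of (2). Thus (8) is the subcontainer of (2) on which $g$ has decidable image.

Under excluded middle every $g$ has decidable image. Conversely, let $\psi$ be a proposition, and take $A=\psi$, $F=\mathrm{Id}$ and $G=\mathsf y(\psi)$. The identity of $\psi$ gives a shape of $\partial^A(F[G])$ over the unique map $g:\psi\to1$. This shape lies in the subcontainer only if $\psi$ is decidable. ∎

For $A=1$, the sum (8) runs over all pointed connected types $C$, and the first-order chain rule is the single term $C=1$. Excluded middle is consistent with univalence [KL]. So the full formula can consistently be invertible for all containers, even in the presence of higher types.

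## 5. Fixpoints

### 5.1 Least and greatest solutions

We use the standard construction of fixpoints of indexed containers [AGHMM]. A *system* over a possibly large type $I$ consists of:

- types $S_i:\mathcal U$ for $i:I$;
- for each $s:S_i$, types $L_s,B_s:\mathcal U$ and a map $r_s:B_s\to I$.

It presents the equations $Z_i\simeq\bigoplus_{s:S_i}\mathsf y(L_s)\otimes\bigotimes_{b:B_s}Z_{r_sb}$. On families of shapes it acts by the functor

$$(\mathsf PT)_i:=\sum_{s:S_i}\prod_{b:B_s}T_{r_sb}.$$

Given a coalgebra $\mathrm{out}:T\to\mathsf PT$, define the positions at depth $n$ by

$$\mathrm{Pos}_0(s,c):=L_s,\qquad\mathrm{Pos}_{n+1}(s,c):=\sum_{b:B_s}\mathrm{Pos}_n(\mathrm{out}(cb)).$$

We abbreviate $\mathrm{Pos}_n(\mathrm{out}\,t)$ to $\mathrm{Pos}_n(t)$, and put $\mathrm{Pos}(t):=\sum_n\mathrm{Pos}_n(t)$.

The family of containers $T_i\triangleleft\mathrm{Pos}$ is the *least solution* if $\mathrm{out}$ is the inverse of an initial algebra. It is the *greatest solution* if $\mathrm{out}$ is a terminal coalgebra. Here initial and terminal mean that the relevant types of morphisms are contractible.

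For $I=1$ these are the usual $\mu F$ and $\nu F$, whose shapes are a W-type and an M-type and whose positions are finite paths. In particular, $\mathrm{Pos}$ agrees with the position family of $\mu F$ in [JV]. This follows by W-induction, since both satisfy $X(\sup(s,c))\simeq L_s+\sum_bX(cb)$.

We use two known facts.

**(I)** [AGS] For a family $C$ over a W-type and a step function $\sigma$, the type

$$\sum_{h:\prod_tC(t)}\ \prod_{s,c}\ h(\sup(s,c))=\sigma\big(s,c,\lambda b.\,h(cb)\big)$$

is contractible. Likewise, given $a:C_0$ and maps $f_n:C_n\to C_{n+1}$, the type of sequences $x:\prod_nC_n$ equipped with paths $x_0=a$ and $x_{n+1}=f_n(x_n)$ is contractible.

**(M)** [ACS] For $I=1$, the limit of the tower $(\mathsf P^n1)_n$ is a terminal coalgebra. This limit is the same type when formed in $\mathcal U'$, so it is also terminal among large coalgebras.

### 5.2 Proof of Theorem C

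Let $\mathsf P$ be the shape functor of $F$, and let $\dot{\mathsf P}$ be that of the system (4), whose index type is $\mathbb N\to\mathcal U$. Put

$$N_{\mathbf A}(s):=\mathrm{Emb}(A_0,L_s)\times\prod_n(A_{n+1}\to B_s).$$

Then

$$(\dot{\mathsf P}Z)_{\mathbf A}=\sum_{s:S}\ \sum_{(e,g):N_{\mathbf A}(s)}\ \prod_{b:B_s}Z_{g|b}.$$

**Step 1: a derived coalgebra.** Let $(T,\mathrm{out})$ be any $\mathsf P$-coalgebra with $T:\mathcal U$. For $x:\mathsf PT$, define

$$\Delta_{\mathbf A}(x):=\prod_n\mathrm{Emb}(A_n,\mathrm{Pos}_n(x)).$$

Write $\Delta_{\mathbf A}(t):=\Delta_{\mathbf A}(\mathrm{out}\,t)$ and $\dot T_{\mathbf A}:=\sum_{t:T}\Delta_{\mathbf A}(t)$.

Applying Lemma 2 at each positive depth gives an equivalence

$$\mathrm{glue}:\sum_{(e,g):N_{\mathbf A}(s)}\ \prod_{b:B_s}\Delta_{g|b}(cb)\;\simeq\;\Delta_{\mathbf A}(s,c).$$

Component $0$ of $\mathrm{glue}(e,g,(\delta^b)_b)$ is $e$. Component $n+1$ is the embedding that Lemma 2 associates with $(g_n,(\delta^b_n)_b)$.

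Summing over $(s,c)$, we obtain an equivalence

$$\Gamma:(\dot{\mathsf P}\dot T)_{\mathbf A}\simeq\sum_{x:\mathsf PT}\Delta_{\mathbf A}(x),\qquad
\Gamma\big(s,e,g,\lambda b.(cb,\delta^b)\big):=\big((s,c),\mathrm{glue}(e,g,(\delta^b)_b)\big).$$

Make $\dot T$ a $\dot{\mathsf P}$-coalgebra by

$$\omega(t,\delta):=\Gamma^{-1}(\mathrm{out}\,t,\delta).$$

If $\mathrm{out}$ is an equivalence, so is $\omega$.

**Step 2: its positions.** Write $\mathrm{Pos}^\omega$ for the positions of this coalgebra. We claim that, for all $\mathbf A$, $t$ and $\delta$,

$$\mathrm{Pos}^\omega_n(t,\delta)\simeq\mathrm{Pos}_n(t)\setminus\delta_n.$$

Write $\mathrm{out}\,t=(s,c)$ and $\delta=\mathrm{glue}(e,g,(\delta^b)_b)$, and use induction on $n$. For $n=0$ both sides are $L_s\setminus e$. For $n+1$, the induction hypothesis and Lemma 2 give

$$\sum_b\mathrm{Pos}^\omega_n(cb,\delta^b)\simeq\sum_b\big(\mathrm{Pos}_n(cb)\setminus\delta_n^b\big)\simeq\mathrm{Pos}_{n+1}(t)\setminus\delta_{n+1}.$$

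This proves the claim.

Now apply Lemma 2 to $\mathrm{Pos}(t)=\sum_n\mathrm{Pos}_n(t)$. It gives $\mathrm{Emb}(A,\mathrm{Pos}(t))\simeq\sum_{d:A\to\mathbb N}\Delta_{\mathrm{fib}_d}(t)$, with complements $\sum_n(\mathrm{Pos}_n(t)\setminus\delta_n)$. Together with the claim, this yields

$$\partial^A(T\triangleleft\mathrm{Pos})\simeq\bigoplus_{d:A\to\mathbb N}\big(\dot T_{\mathrm{fib}_d}\triangleleft\mathrm{Pos}^\omega\big).\tag{10}$$

It remains to show that $\dot T$ is initial when $T$ is, and terminal when $T$ is.

**Step 3: initiality.** Let $T$ be the W-type, with $\mathrm{out}(\sup(s,c)):=(s,c)$. Let $\zeta:\dot{\mathsf P}Z\to Z$ be an algebra. Since $\omega$ is an equivalence, the type of algebra morphisms $(\dot T,\omega^{-1})\to(Z,\zeta)$ is equivalent to

$$\sum_{h:\dot T\to Z}\big(h=\zeta\circ\dot{\mathsf P}h\circ\omega\big).$$

By currying, $h$ is a section of the family $C(t):=\prod_{\mathbf A}(\Delta_{\mathbf A}(t)\to Z_{\mathbf A})$. Apply function extensionality and reindex along the equivalence $\sup$. The equation becomes

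$$\prod_{s,c}\ h(\sup(s,c))=\sigma\big(s,c,\lambda b.\,h(cb)\big),$$

where

$$\sigma(s,c,k)(\mathbf A,\delta):=\zeta\big(s,e,g,\lambda b.\,k(b)(g|b,\delta^b)\big)\quad\text{for }(e,g,(\delta^b)_b):=\mathrm{glue}^{-1}(\delta).$$

By (I), the type of morphisms is contractible.

**Step 4: terminality.** Let $T$ be the M-type, and let $\zeta:Z\to\dot{\mathsf P}Z$ be a coalgebra. Put $Y:=\sum_{\mathbf A}Z_{\mathbf A}$. For $u=(\mathbf A^u,z):Y$, write

$$\zeta(z)=(s_u,e_u,g_u,k_u),\qquad u_b:=(g_u|b,\ k_u(b)):Y.$$

The map $u\mapsto(s_u,\lambda b.\,u_b)$ makes $Y$ a $\mathsf P$-coalgebra.

A map $Z\to\dot T$ is a pair of $h:Y\to T$ and $\delta:\prod_u\Delta_{\mathbf A^u}(hu)$. Apply the equivalence $\Gamma$ to the equation that makes this pair a coalgebra morphism. The result is

$$\prod_u\ \big(\mathrm{out}(hu),\delta u\big)=\Big((s_u,\lambda b.\,hu_b),\ \mathrm{glue}\big(e_u,g_u,(\delta u_b)_b\big)\Big).$$

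Split these paths in a $\Sigma$-type into their two components. A coalgebra morphism $Z\to\dot T$ is then equivalently given by the following data:

1. a map $h:Y\to T$ with paths $\eta_u:\mathrm{out}(hu)=(s_u,\lambda b.\,hu_b)$;
2. a family $\delta$ with paths $\delta u=(\eta_u^{-1})_*\,\mathrm{glue}(e_u,g_u,(\delta u_b)_b)$.

The data in item 1 form a $\mathsf P$-coalgebra morphism $Y\to T$. Their type is contractible by (M).

Fix $(h,\eta)$, and put $C_n:=\prod_u\mathrm{Emb}(A^u_n,\mathrm{Pos}_n(hu))$. Then $\delta$ is a sequence of elements $\delta_n:C_n$. Transport in $\Delta_{\mathbf A^u}$ acts separately on each component. Component $0$ of the glued family is $e_u$, and component $n+1$ depends on $\delta$ only through $\delta_n$.

By function extensionality, the paths in item 2 are therefore equivalent to paths $\delta_0=a$ and $\delta_{n+1}=f_n(\delta_n)$. Here $a:C_0$ and $f_n:C_n\to C_{n+1}$ do not depend on $\delta$. By (I), the type of data in item 2 is contractible. Hence the type of coalgebra morphisms $Z\to\dot T$ is contractible.

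Steps 3 and 4 show that both solutions exist, and (10) gives the two formulas of Theorem C. ∎

## 6. Proof of Theorem D

We use two results of [JV, §5], stated for $F=(S\triangleleft L,B)$ with W-type $W$.

- The map $\mu\text{-rule}_F$ is invertible if and only if, for all $s:S$ and $c:B_s\to W$, both components of every isolated pair in $\sum_{b:B_s}\mathrm{Pos}(cb)$ are isolated.
- It is invertible whenever all $L_s$ and $B_s$ are discrete.

**Part 1.** We adapt the path-type container used in [JV] for the chain rule. Given $A:\mathcal U$ and $a_0:A$, let $F$ have shapes $1+A$, written $\mathrm{node}$ and $\mathrm{leaf}(a)$, with

$$L_{\mathrm{node}}:=0,\quad B_{\mathrm{node}}:=A,\qquad L_{\mathrm{leaf}(a)}:=(a_0=a),\quad B_{\mathrm{leaf}(a)}:=0.$$

Let $c(a)$ be the one-node tree with shape $\mathrm{leaf}(a)$, and put $w:=\sup(\mathrm{node},c)$. Then

$$\mathrm{Pos}(w)\simeq\sum_{a:A}\mathrm{Pos}(ca)\simeq\sum_{a:A}(a_0=a)\simeq1.\tag{11}$$

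So the pair $(a_0,\mathrm{refl})$ is isolated. If $\mu\text{-rule}_F$ is invertible, it follows that $a_0$ is isolated.

Since $A$ and $a_0$ were arbitrary, invertibility for all $F$ makes every type discrete. If $A$ is a set then $F$ is set-truncated, which gives the statement for sets. Both converses follow from the discrete case quoted above.

**Part 2.** Take $A=S^1$ and $a_0=\mathrm{base}$ in this construction. Each type $\mathrm{base}=a$ is merely equivalent to $\mathbb Z$, hence discrete.

The circle has no isolated points, so $\partial_1F$ has no shapes. The shapes of $\partial_0F$ form the contractible type $\sum_a(\mathrm{base}=a)$. Over its centre the data positions are $\mathbb Z\setminus\{0\}$, and there are no recursive positions. Consequently

$$\mu F'\simeq F'[\mu F']\simeq\mathsf y(\mathbb Z\setminus\{0\}).$$

By (11), $\partial(\mu F)$ has a shape with no positions. Linear morphisms preserve position types up to equivalence, so there is no morphism $\partial(\mu F)\multimap\mu F'$.

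**Part 3.** Take $F:=\mathsf y(S^1)$ and $G:=(a:S^1)\triangleleft(\mathrm{base}=a)$. As in Part 2, $G$ is discrete and $\partial G\simeq\mathsf y(\mathbb Z\setminus\{0\})$.

The shape $\mathrm{id}_{S^1}$ of $F[G]$ has a contractible type of positions, so there is a morphism $\mathrm{Id}\multimap F[G]$. An operation $D$ with the three stated properties would give

$$\mathsf y(0)\simeq D(\mathrm{Id})\multimap D(F[G])\multimap(DF)[G]\otimes\mathsf y(\mathbb Z\setminus\{0\}).$$

The source has a shape with no positions, while every shape of the target has a position. This is a contradiction. ∎

If $\mathcal U$ is closed under suspensions, then "all sets are discrete" is equivalent to excluded middle. Indeed, the suspension of a proposition $\psi$ is a set whose two poles are equal exactly when $\psi$ holds [HoTT, Lemma 10.1.13]. In that setting, invertibility of the first-order $\mu$-rule for all set-truncated containers is equivalent to excluded middle.
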